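\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\chicon}{\chi_{\nleftrightarrow}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Single-conflict colouring on surfaces\\ without the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In single-conflict colouring, each edge of a multigraph forbids one pair of colours on its ends. We give a short proof that $\max\{\lceil 11\sqrt{\mu}\,g^{1/4}\rceil,8\mu\}$ colours suffice for every multigraph of maximum multiplicity $\mu$ that embeds on a surface of Euler genus $g$. Dvo\v{r}\'ak, Esperet, Kang and Ozeki gave a bound of this form with an extra logarithmic factor. Its removal confirms their Heawood-type conjecture and gives the right order of growth for simple graphs. The proof rests on one induction and needs no probabilistic tool beyond Markov's inequality.
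\end{abstract}

\section{Introduction}\label{sec:intro}

Conflict colouring originates in work of Dvo\v{r}\'ak and Postle~\cite{DvPo18} and of Fraigniaud, Heinrich and Kosowski~\cite{FHK16}. We study the version due to Dvo\v{r}\'ak, Esperet, Kang and Ozeki~\cite{DEKO21}, in which every edge carries one conflict and parallel edges are allowed. Let $G=(V,E)$ be a finite loopless multigraph and write $[k]=\{1,\dots,k\}$. A {\em local $k$-partition} $\{\kappa_v\}$ of $G$ specifies, for each edge $e=uv$, two {\em local colours} $\kappa_u(e),\kappa_v(e)\in[k]$. A colouring $c:V\to[k]$ {\em violates} $e$ if $c(u)=\kappa_u(e)$ and $c(v)=\kappa_v(e)$, and it is {\em valid} if it violates no edge. We call $G$ {\em conflict $k$-colourable} if every local $k$-partition admits a valid colouring. The least such $k$ is the {\em single-conflict chromatic number} $\chicon(G)$.

An example from~\cite{DEKO21} shows the difficulty caused by parallel edges. Form a star by joining a vertex $u$ to each of $v_1,\dots,v_\mu$ with $\mu$ edges. Given $k\le\mu$, let the edges between $u$ and $v_i$ include the conflicts $(i,1),\dots,(i,k)$, for each $i\in[k]$. If $u$ receives colour $i$, then nothing is left for $v_i$. So this planar multigraph has $\mu^2$ edges and single-conflict chromatic number greater than $\mu$.

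The main theorem of~\cite{DEKO21} states that, for an absolute constant $C_1$, every multigraph $G$ of maximum multiplicity $\mu\ge1$ that embeds on a surface of Euler genus $g$ satisfies
\begin{equation}\label{eq:old}
\chicon(G)\le\max\{C_1\sqrt{\mu}\,(g+1)^{1/4}\log(\mu^2(g+2)),\,8\mu\}.
\end{equation}
Our purpose is to give a simpler proof, which turns out not to need the logarithm.

\begin{theorem}\label{thm:surfaces}
Let $G$ be a multigraph of multiplicity at most $\mu$, where $\mu\ge1$, that embeds on a surface of Euler genus $g$. Then $G$ is conflict $k$-colourable for every integer $k\ge\max\{11\sqrt{\mu}\,g^{1/4},\,8\mu\}$.
\end{theorem}

\noindent
Since $\lceil 11\sqrt{\mu}\,g^{1/4}\rceil\le12\sqrt{\mu}\,(g+1)^{1/4}$, this gives~\eqref{eq:old} for all $\mu$ and $g$, with $C_1=12/\log2$. The case $\mu=1$ reads as follows.

\begin{corollary}\label{cor:simple}
Every simple graph $G$ that embeds on a surface of Euler genus $g$ has $\chicon(G)\le\max\{\lceil11g^{1/4}\rceil,8\}$.
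\end{corollary}

\noindent
This is best possible up to a constant factor. Indeed, $K_n$ has Euler genus $O(n^2)$, and $\chicon(K_n)=\Omega(\sqrt n)$ by a result of Kratochv\'il, Tuza and Voigt~\cite{KTV98} on separation choosability; see~\cite[Section~2.2]{DEKO21}.

Taking $\mu$ proportional to $k$ instead, we obtain the analogue of Heawood's bound proposed in~\cite[Conjecture~3]{DEKO21}.

\begin{corollary}\label{cor:heawood}
Let $G$ be a simple graph that embeds on a surface of Euler genus $g$, and let $k\ge16\sqrt g$ be a positive integer. If each edge forbids at most $k/8$ pairs from $[k]^2$ on its ends, then some colouring $V(G)\to[k]$ avoids all the forbidden pairs.
\end{corollary}

\noindent
To see this, we may assume $k\ge8$, as otherwise nothing is forbidden. Use one parallel edge for each forbidden pair and apply Theorem~\ref{thm:surfaces} with $\mu=\lfloor k/8\rfloor$, noting that $11\sqrt{\mu}\,g^{1/4}\le11k/\sqrt{128}<k$.

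As in~\cite{DEKO21}, the bound for surfaces comes from a bound in terms of the number of edges.

\begin{theorem}\label{thm:edges}
Let $G$ be a multigraph with $m$ edges and multiplicity at most $\mu$, where $\mu\ge1$. Then $G$ is conflict $k$-colourable for every integer $k$ with $k\ge8\mu$ and $k^4\ge1024\mu m$.
\end{theorem}

\noindent
Both theorems are proved in Section~\ref{sec:proof}.

The star shows that Theorem~\ref{thm:edges} needs a condition linear in $\mu$. It also shows that the corresponding bound $O((\mu m)^{1/4}\log(\mu m))$ of~\cite[Theorem~4]{DEKO21} fails as stated when $\mu$ is large, since for the star that bound is $O(\mu^{3/4}\log\mu)$. The proof of~\cite[Lemma~13]{DEKO21} compares a number of selected edges with a binomial random variable, but parallel edges that share a local colour are selected together. This objection does not arise for simple graphs, and the star does not contradict~\eqref{eq:old}. Our argument thus also closes a gap in the derivation of~\eqref{eq:old} for multigraphs.

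The proof in~\cite{DEKO21} combines a pruning step, the Chernoff bound and two forms of the local lemma, one applied to three types of bad event. Bradshaw and Masa\v{r}\'ik~\cite{BrMa21} later found a short local lemma argument for degenerate simple graphs, which yields the case $\mu=1$ of~\eqref{eq:old}. Their bound for multigraphs contains a factor $2^{\mu/2}$, so it does not yield the general case.

We keep the outline of~\cite{DEKO21}: bound the number of edges by Euler's formula, colour the vertices of high degree without taking too many colours from the others, and then colour the others. The change is in the middle step. Each vertex of low degree receives a {\em random quota} for the number of colours it may lose. One more coloured neighbour is unlikely to break a random quota, and this removes the need for concentration.

\subsection{Probabilistic preliminaries}\label{sub:probabilistic}

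Besides the union bound, we only use Markov's inequality: $\Pr(X\ge t)\le\Ex X/t$ for a nonnegative random variable $X$ and $t>0$.

We shall show by induction that adding a vertex at most halves the probability of success. This scheme descends from the proof of the local lemma by Erd\H{o}s and Lov\'asz~\cite{ErLo75}. Its vertex-by-vertex form is that of Bernshteyn's Local Cut Lemma~\cite{Ber17} and of the counting arguments of Rosenfeld~\cite{Ros20} and Wanless and Wood~\cite{WaWo22}. In particular, the case $B=\emptyset$ of Lemma~\ref{lem:quota} below is known with a better constant; see~\cite[Section~3]{DEKO21} and~\cite[Section~3.5]{WaWo22}. Random thresholds are a familiar device in other settings, for instance~\cite{KKT03}, though we have not seen them used in such an induction. None of these results is assumed in the proof.

\section{Definitions}\label{sec:definitions}

We write $\mu(u,v)$ for the number of edges between $u$ and $v$, and $d(v)=\sum_u\mu(u,v)$ for the degree of $v$. A submultigraph inherits its local $k$-partition by restriction. We abbreviate $S\cup\{w\}$ to $S+w$ and $S\setminus\{w\}$ to $S-w$.

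Suppose that $c$ colours a set $U\subseteq V$ and that $v\notin U$. The {\em load} of $v$ under $c$ is the number of edges $e=uv$ with $u\in U$ and $c(u)=\kappa_u(e)$. Each of these edges {\em blocks} the colour $\kappa_v(e)$ at $v$. So the number of blocked colours is at most the load, and giving $v$ an unblocked colour violates no edge between $v$ and $U$.

About surfaces we need just one consequence of Euler's formula: a simple graph on $n\ge3$ vertices that embeds on a surface of Euler genus $g$ has at most $3(n+g-2)$ edges (see~\cite{MoTh01}).

\section{Proof of Theorem~\ref{thm:surfaces}}\label{sec:proof}

We begin with the reduction to Theorem~\ref{thm:edges}, which follows~\cite{DEKO21}.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Suppose that some local $k$-partition of $G$ has no valid colouring, and replace $G$ by a minimal induced submultigraph with this property. Every vertex $v$ has degree at least $k$, since otherwise a valid colouring of $G-v$ would leave a colour unblocked at $v$. Hence every vertex has at least $k/\mu\ge8$ neighbours.

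If the underlying simple graph has $n$ vertices and $\tilde m$ edges, then $4n\le\tilde m\le3n+3g$, so $n\le3g$ and $\tilde m\le12g$. Thus $G$ has $m\le12\mu g$ edges, and
\[
1024\mu m\le12288\mu^2g\le11^4\mu^2g\le k^4.
\]
This contradicts Theorem~\ref{thm:edges}.
\end{proof}

Theorem~\ref{thm:edges} follows from two applications of the next lemma.

\begin{lemma}\label{lem:quota}
Let $G=(V,E)$ be a multigraph with a local $k$-partition. Suppose that $V$ is the disjoint union of sets $A$ and $B$, possibly empty, such that
\begin{enumerate}
\item\label{it:A} $G[A]$ has maximum degree at most $k^2/8$,
\item\label{it:B} every $v\in B$ has $d(v)\le k^2/32$ and $\max_u\mu(u,v)\le k/8$, and
\item\label{it:AB} every $u\in A$ has $\sum_{v\in B}\mu(u,v)d(v)\le k^4/512$.
\end{enumerate}
Then $G[A]$ has a valid colouring under which every vertex of $B$ has load at most $k/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
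Fix a local $k$-partition. Let $B$ consist of the vertices of degree at most $k^2/32$, and let $A=V\setminus B$. Then~\ref{it:B} holds, as $\mu\le k/8$. Every vertex $u$ satisfies
\[
\sum_{v\in V}\mu(u,v)d(v)\le2\mu m\le k^4/512,
\]
which gives~\ref{it:AB}. Each edge from $u$ to $A$ contributes more than $k^2/32$ to this sum, so there are at most $k^2/16$ such edges, which gives~\ref{it:A}. Colour $A$ using Lemma~\ref{lem:quota}.

At each vertex of $B$, keep exactly $k'=\lceil k/2\rceil$ unblocked colours. An edge of $G[B]$ with a discarded local colour at either end can no longer be violated, so delete it. After renaming the colours at each vertex, we have a local $k'$-partition of a multigraph on $B$ with maximum degree at most $k^2/32\le(k')^2/8$. Lemma~\ref{lem:quota}, applied to this multigraph with its second part empty, gives a valid colouring. Since it uses only unblocked colours, it completes a valid colouring of $G$.
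\end{proof}

We turn to the lemma itself.

\begin{proof}[Proof of Lemma~\ref{lem:quota}]
Give each $u\in A$ a uniformly random colour $c(u)\in[k]$, and each $v\in B$ a uniformly random real {\em quota} $q(v)\in[k/4,k/2]$, all independently. For $S\subseteq V$ and $v\in B$, let $\ell_v(S)$ be the load of $v$ under the restriction of $c$ to $A\cap S$. Call $S$ {\em good} if
\[
c\text{ is valid on }G[A\cap S]\qquad\text{and}\qquad\ell_v(S)\le q(v)\text{ for all }v\in B\cap S,
\]
and let $p(S)$ be the probability of this event. Whether $S$ is good depends only on the choices at vertices of $S$, and subsets of a good set are good. We claim that
\begin{equation}\label{eq:half}
p(S+w)\ge p(S)/2\qquad\text{for all }S\subseteq V\text{ and }w\in V\setminus S.
\end{equation}
As $p(\emptyset)=1$, this implies $p(V)>0$, which proves the lemma.

We use induction on $|S|$. Thus we may assume that $p(T-u)\le2p(T)$ whenever $u\in T\subseteq S$ (a vacuous assumption if $S=\emptyset$). For $T\subseteq S$, $u\in A\cap T$ and $i\in[k]$, it follows that
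\begin{equation}\label{eq:colour}
\Pr(T\text{ is good and }c(u)=i)\le\frac{p(T-u)}{k}\le\frac{2p(T)}{k}.
\end{equation}
Let $v\in B$. Summing~\eqref{eq:colour} over the edges from $A\cap T$ to $v$, we get $\Ex[\ell_v(T)\mathbf{1}_{T\text{ is good}}]\le2d(v)p(T)/k$. By Markov's inequality,
\begin{equation}\label{eq:load}
\Pr(T\text{ is good and }\ell_v(T)\ge k/8)\le\frac{16d(v)}{k^2}\,p(T).
\end{equation}

To prove~\eqref{eq:half}, we show that the probability that $S$ is good but $S+w$ is not is at most $p(S)/2$.

If $w\in B$, then adding $w$ changes no load, so this event requires $\ell_w(S)>q(w)\ge k/4$. By~\eqref{eq:load} and~\ref{it:B}, its probability is at most $p(S)/2$.

If $w\in A$, then the event can occur in two ways.

\smallskip\noindent
{\em An edge between $w$ and $A\cap S$ is violated.} The colour $c(w)$ is independent of the choices on $S$. So by~\eqref{eq:colour}, the probability that $S$ is good and a given such edge is violated is at most $2p(S)/k^2$. By~\ref{it:A}, the sum over these edges is at most $p(S)/4$.

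\smallskip\noindent
{\em The quota of some $v\in B\cap S$ is exceeded.} Fix $v$ and put $T=S-v$, so that $\ell_v(T)=\ell_v(S)$. Let $Y=\ell_v(\{w\})$ be the load that $w$ adds to $v$. Then $\Ex Y=\mu(w,v)/k$, and $Y\le k/8$ by~\ref{it:B}. If $S$ is good and adding $w$ breaks the quota of $v$, then
\begin{equation}\label{eq:window}
\ell_v(T)\le q(v)<\ell_v(T)+Y.
\end{equation}
Moreover $T$ is good and $\ell_v(T)>k/4-Y\ge k/8$. These last two conditions depend only on the choices on $T$, and~\eqref{eq:load} bounds the probability that both hold. The variables $Y$ and $q(v)$ are independent of those choices and of each other. Since~\eqref{eq:window} confines $q(v)$ to an interval of length $Y$, its probability given the choices on $T$ is at most $\Ex Y/(k/4)=4\mu(w,v)/k^2$. Hence the probability of failure at $v$ is at most
\[
\frac{16d(v)}{k^2}\,p(T)\cdot\frac{4\mu(w,v)}{k^2}\le\frac{128\,\mu(w,v)d(v)}{k^4}\,p(S),
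\]
where we used $p(T)\le2p(S)$. By~\ref{it:AB}, the sum over $v$ is at most $p(S)/4$.

\smallskip
Together the two ways have probability at most $p(S)/2$, as required.
\end{proof}

The number of edges entered the proof of Theorem~\ref{thm:edges} only through the quantity $W=\max_u\sum_v\mu(u,v)d(v)$, the largest number of walks of length two starting from one vertex. So the conclusion of that theorem holds more generally whenever $k\ge8\mu$ and $k^4\ge512W$.

\end{document}
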